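\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[all]{xy}

\title[Small globular realization of precubical sets]{An elementary proof of the small globular realization theorem for precubical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thmN}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\de}{\partial}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\Di}{\mathbf{D}}
\newcommand{\dtop}{\mathbf{Flow}}
\newcommand{\set}{\mathbf{Set}}
\newcommand{\ttop}{\mathbf{TOP}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\glob}{Glob}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\ev}{ev}
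\DeclareMathOperator{\id}{Id}

\begin{document}

\begin{abstract}
Gaucher proved that precubical sets can be realized as flows with one globe for each cube of positive dimension, and that this realization is naturally S-homotopy equivalent to the one defined by cofibrant replacement. We give a short and self-contained proof. An execution path of a cube is taken to be a schedule of unit-length actions without idle time. These schedules form a disk whose boundary consists exactly of the composite schedules, which gives the globe. The comparison of the two realizations uses only lifting properties.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Presentation of the results}

Precubical sets and flows are two models of concurrency. In the first, an $n$-cube stands for $n$ actions running together. In the second \cite{model3}, concurrency is recorded by the topology of spaces of execution paths. The realization functor $|-|_{flow}$ of \cite{ccsprecub} connects the two. It sends the $n$-cube to the cofibrant replacement of its poset of vertices, a very large flow produced by the small object argument. The main theorem of \cite{realization} (Theorem~4.2.4 and Corollary~4.2.5 there) says that one cell per cube is enough. We give a new proof of it.

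\begin{thmN} (Theorem~\ref{small} and Corollary~\ref{small-cor})
There is a colimit-preserving functor $\gl:\square^{op}\set\to\dtop$ with the following properties.
\begin{enumerate}
\item For each $n\geq 0$, the map $\gl(\de\square[n+1])\to\gl(\square[n+1])$ is a pushout of the inclusion $\glob(\Sp^{n-1})\subset\glob(\Di^n)$.
\item The cocubical flow $\gl(\square[*])$ maps to $\{0<1\}^*$ by an objectwise weak S-homotopy equivalence.
\item There are maps $\mu_K:\gl(K)\to|K|_{flow}$ and $\nu_K:|K|_{flow}\to\gl(K)$, and S-homotopies from $\nu_K\mu_K$ and from $\mu_K\nu_K$ to the identities, all natural in the precubical set $K$.
\end{enumerate}
\end{thmN}

The proof in \cite{realization} constructs $\gl$ and compares it with $|-|_{flow}$ in one simultaneous induction. Each attaching map is chosen by means of \cite[Theorem~7.8]{ccsprecub}, which identifies a path space of $|\de\square[n+1]|_{flow}$ with a sphere up to homotopy. The comparison uses the Reedy model structure, the cofibration property \cite[Proposition~7.6]{ccsprecub}, and a simplicial model structure on flows whose construction takes a whole section.

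Here $\gl$ is given by a formula. Let each action last one unit of time, and describe an execution by the starting times of its actions, up to translation. There is no idle time exactly when the largest gap between consecutive starting times is at most $1$. The execution splits into two successive ones exactly when this gap equals $1$. The largest gap is a positively homogeneous function, so these two conditions define a disk and its boundary sphere. This gives (1) and (2) without induction or choices. For (3), we lift into a flow of paths, after observing that each cell of the small object argument belongs to a well-defined face of the cube. None of the four results listed above is used, and the sphere theorem of \cite{ccsprecub} becomes a consequence.

Several of the ideas are old. Paths across a cube are modelled by permutohedra in the work of Milgram \cite{Milgram} and Baues \cite{Baues}, in the cube flow category of Lawson, Lipshitz and Sarkar \cite{LLS}, and, for precubical sets, in the work of Ziemia\'nski \cite{Ziem}. Parameters in $[0,1]$ whose value $1$ marks a composite come from the $W$-construction of Boardman and Vogt \cite{BV}. Our cube is that construction for the poset $\{0<1\}^n$, written in linear coordinates which make any study of polytopes or triangulations unnecessary. Globular CW-complexes with one cell per cube appear in \cite{diCW}. The idea of comparing realizations by lifting over $\{0<1\}^*$ is taken from \cite[Theorem~2.3.3]{realization}, and we carry it out with Quillen's path object argument \cite{Quillen}. The link with projective cocubical flows is noted in \cite{degeneracy}.

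The closest later constructions are both due to Gaucher. The natural realization of \cite{natural} is explicit, but it is not cofibrant in the sense needed for (1), and its comparison with $|-|_{flow}$ relies on \cite{realization}. The chain replacement of a poset \cite{chain} is a triangulated form of the $W$-construction. It is decomposed there into one globe for each indecomposable nondegenerate simplex, whereas (1) asks for one globe per cube.

\subsection{Outline of the paper}

Section~\ref{co} recalls the definitions and compares any two resolutions of the cubes. Section~\ref{standard} shows that $|-|_{flow}$ comes from a resolution. Section~\ref{section-small} constructs $\gl$ and proves the theorem. The two applications given in \cite{realization} are not revisited.

\subsection{Prerequisites and notations}

Spaces are weak Hausdorff $k$-spaces, and $\ttop(-,-)$ is their internal hom. We write $\Di^d$ for the $d$-disk and $\Sp^{d-1}$ for its boundary, with $\Sp^{-1}=\varnothing$. Two facts from \cite{model3} are assumed, and both are needed just to define $|-|_{flow}$: the category of flows is cocomplete, and the small object argument recalled in Section~\ref{soa} yields a trivial fibration. Statements of \cite{ccsprecub} are numbered as they are quoted in \cite{realization}.

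\section{About cocubical flows}
\label{co}

\subsection{Flow}

A \textit{flow} $X$ consists of a set $X^0$ of states, spaces $\P_{\alpha,\beta}X$ of execution paths for $\alpha,\beta\in X^0$, and associative continuous compositions $*:\P_{\alpha,\beta}X\times\P_{\beta,\gamma}X\to\P_{\alpha,\gamma}X$. A map of flows is a map of states together with continuous maps of path spaces preserving $*$. It is a \textit{weak S-homotopy equivalence} if it is bijective on states and a weak homotopy equivalence on each path space.

A set is a flow without paths. A poset is a flow with one path from $\alpha$ to $\beta$ if $\alpha<\beta$, and none otherwise. The \textit{globe} $\glob(Z)$ of a space $Z$ has two states $0,1$, with $\P_{0,1}\glob(Z)=Z$ and no other paths. Put
\[
I^{gl}_+=\{\glob(\Sp^{d-1})\subset\glob(\Di^d)\mid d\geq 0\}\cup\{\varnothing\to\{0\},\ \{0,1\}\to\{0\}\}.
\]
A \textit{trivial fibration} is a map with the right lifting property with respect to $I^{gl}_+$. Explicitly, it is bijective on states, and each of its maps of path spaces has the right lifting property with respect to all $\Sp^{d-1}\subset\Di^d$. A \textit{cofibration} is a map with the left lifting property with respect to trivial fibrations. Every pushout of an element of $I^{gl}_+$ is a cofibration.

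Let $Y^{[0,1]}$ be the flow with the states of $Y$, the path spaces $\ttop([0,1],\P_{\alpha,\beta}Y)$ and pointwise composition. It is functorial in $Y$ and has evaluation maps $\ev_t:Y^{[0,1]}\to Y$. By the exponential law, a map $H:X\to Y^{[0,1]}$ gives a continuous path $t\mapsto\ev_tH$ in the space of maps of flows from $X$ to $Y$, that is, an \textit{S-homotopy} from $\ev_0H$ to $\ev_1H$.

\subsection{Precubical set}

Let $I_n=\{0<1\}^n$, viewed as the poset of subsets of $\{1,\dots,n\}$. A \textit{face} of $I_n$ is an interval $[A,B]=\{C\mid A\subseteq C\subseteq B\}$ with $A\subseteq B$. The category $\square$ has objects $[n]$ for $n\geq 0$. It has one morphism $\delta:[m]\to[n]$ for each face $[A,B]$ of $I_n$ with $|B\setminus A|=m$, namely the map
\[
\delta:I_m\to I_n,\qquad \delta(C)=A\cup\iota(C),
\]
where $\iota:\{1,\dots,m\}\to B\setminus A$ is the increasing bijection. A \textit{precubical set} is a presheaf on $\square$. The $n$-cube $\square[n]$ is represented by $[n]$, and its boundary $\de\square[n]$ consists of the proper faces.

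A \textit{cocubical flow} is a functor $X:\square\to\dtop$, written $[n]\mapsto X_n$. The flows $I_n$ form an example, denoted by $I$. Put
\[
\widehat X(K)=\varinjlim_{\square[n]\to K}X_n.
\]
The functor $\widehat X$ is left adjoint to $Z\mapsto\dtop(X_*,Z)$, so it preserves colimits. We have $\widehat X(\square[n])=X_n$. A map $\widehat X(\de\square[n])\to Z$ is a compatible family of maps $X_m\to Z$ indexed by the proper faces $[m]\to[n]$.

\subsection{Resolution of the cubes}

\begin{defn}
A cocubical flow $X$ is {\rm projective} if every map $X\to E'$ lifts along every objectwise trivial fibration $E\to E'$ of cocubical flows. A {\rm resolution} is a projective cocubical flow $X$ together with an objectwise trivial fibration $X\to I$.
\end{defn}

\begin{lem}\label{criterion}
If $\widehat X(\de\square[n])\to X_n$ is a cofibration for all $n\geq 0$, then $X$ is projective.
\end{lem}

\begin{proof}
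Suppose that natural lifts $g_m:X_m\to E_m$ are constructed for $m<n$. The maps $E(\delta)g_m$, for the proper faces $\delta:[m]\to[n]$, define a map $\widehat X(\de\square[n])\to E_n$ over $E'_n$. By hypothesis it extends to a lift $g_n:X_n\to E_n$. Being an extension means that $g_nX(\delta)=E(\delta)g_m$, so the induction continues.
\end{proof}

\begin{prop}\label{comparison}
Let $X$ and $Y$ be resolutions. There is a map $X\to Y$ over $I$. For any two such maps $f$ and $g$, the induced maps $\widehat X(K)\to\widehat Y(K)$ are joined by an S-homotopy natural in $K$.
\end{prop}

\begin{proof}
For the first assertion, lift $X\to I$ along $Y\to I$.

The flow $Y_n\times_{I_n}Y_n$ has the states of $Y_n$, with each path space $P$ of $Y_n$ replaced by $P\times P$. We claim that
\[
(\ev_0,\ev_1):Y_n^{[0,1]}\longrightarrow Y_n\times_{I_n}Y_n
\]
is a trivial fibration. It is bijective on states. A lifting problem against $\Sp^{d-1}\subset\Di^d$ asks to extend a map $\de(\Di^d\times[0,1])\to P$ to the $(d+1)$-disk $\Di^d\times[0,1]$. This is possible because $Y_n\to I_n$ is a trivial fibration and the nonempty path spaces of $I_n$ are points.

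Hence $(f,g):X\to Y\times_IY$ lifts to a map $H:X\to Y^{[0,1]}$ of cocubical flows. For the cubes $\square[n]\to K$, the composites $X_n\to Y_n^{[0,1]}\to\widehat Y(K)^{[0,1]}$ form a cocone. The resulting map $\widehat X(K)\to\widehat Y(K)^{[0,1]}$ is natural in $K$ and is the required S-homotopy.
\end{proof}

\section{The standard realization comes from a resolution}
\label{standard}

\subsection{Realization by cofibrant replacement}
\label{soa}

As in \cite{realization}, $(-)^{cof}$ is the cofibrant replacement functor of \cite{model3}, given by the small object argument \cite[Theorem~2.1.14]{Hovey}. For a flow $Z$, define flows $Z^{(\lambda)}$ over $Z$ as follows. Start with $Z^{(0)}=\varnothing$, and take colimits at limit ordinals. To pass from $Z^{(\lambda)}$ to $Z^{(\lambda+1)}$, attach one cell $V$ along $U$ for each commutative square
\begin{equation}\label{square}
\vcenter{\xymatrix{U\ar[r]\ar[d]&Z^{(\lambda)}\ar[d]\\ V\ar[r]&Z}}
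\qquad\text{with }(U\to V)\in I^{gl}_+.
\end{equation}
A map $Z\to Z'$ acts on squares by composition, and on their cells accordingly. For a fixed suitable ordinal $\kappa$, one puts $Z^{cof}=Z^{(\kappa)}$, and $Z^{cof}\to Z$ is a trivial fibration. The standard realization is
\[
\boxed{|K|_{flow}=\widehat Q(K),\qquad Q_n=I_n^{cof}.}
\]

\subsection{Restriction to a face}

Let $F$ be a face of $I_n$. For a flow $X$ over $I_n$, let $X|_F$ consist of the states of $X$ over $F$ and all paths between them.

\begin{lem}\label{restriction}
The functor $X\mapsto X|_F$, from flows over $I_n$ to flows over $F$, preserves colimits.
\end{lem}

\begin{proof}
We exhibit a right adjoint $Y\mapsto Y^+$. Add to $Y$ one state over each element of $I_n\setminus F$. For states $\alpha,\beta$ which are not both in $Y$, let $\P_{\alpha,\beta}Y^+$ be the path space of $I_n$ between their images. Since $F$ is an interval, a composable sequence of paths with both ends in $Y$ lies entirely in $Y$, and we compose it there. Any other sequence has exactly one possible composite. So $Y^+$ is a flow over $I_n$. For the same reason, a map $X|_F\to Y$ over $F$ extends uniquely to a map $X\to Y^+$ over $I_n$.
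\end{proof}

\begin{prop}\label{Qres}
The map $Q\to I$ is a resolution.
\end{prop}

\begin{proof}
Only projectivity needs a proof. Put $Q^\lambda_n=I_n^{(\lambda)}$. Call a square (\ref{square}) with $Z=I_n$ an \textit{$n$-square} of stage $\lambda$. Its \textit{support} is the smallest face containing the image of $V^0$. We first prove by induction on $\lambda$ that, for every $\delta:[m]\to[n]$ with image $F$:
\begin{itemize}
\item[(a)] $\delta$ induces an isomorphism $Q^\lambda_m\cong Q^\lambda_n|_F$;
\item[(b)] at stage $\lambda$, $\delta$ induces a bijection from the $m$-squares to the $n$-squares with support contained in $F$.
\end{itemize}
Statement (a) implies (b), since a square supported in $F$ factors uniquely through $Q^\lambda_n|_F\to F$. Statement (a) is trivial for $\lambda=0$, and it passes to limit ordinals by Lemma~\ref{restriction}. For the successor step, use the same lemma to restrict to $F$ the pushout defining $Q_n^{\lambda+1}$. If a square is not supported in $F$, then $U|_F\to V|_F$ is an isomorphism: both flows are empty, or both are a single state without paths. Such a square contributes nothing. By (b), the other squares contribute exactly the cells of $Q_m^{\lambda+1}$. This proves (a) for $\lambda+1$.

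Call an $m$-square \textit{full} if its support is $I_m$. By (b), applied to its support, every $n$-square is equal to $\delta\sigma$ for a unique $\delta:[m]\to[n]$ and a unique full $m$-square $\sigma$.

Now let $E\to E'$ be an objectwise trivial fibration and let $f:Q\to E'$. We construct compatible lifts $Q^\lambda\to E$ of $f$ by induction, taking colimits at limit ordinals. Suppose that $g:Q^\lambda\to E$ is constructed. For each $m$ and each full $m$-square $\sigma$, choose a map $g_\sigma:V\to E_m$ on its cell which agrees with $g_m$ on $U$ and lifts $f_m$. This is possible since $E_m\to E'_m$ is a trivial fibration. On the cell of $\delta\sigma$, use $E(\delta)g_\sigma$. Since $g$ and $f$ are natural, this defines lifts $Q_n^{\lambda+1}\to E_n$ extending the $g_n$. They are natural because $\delta'(\delta\sigma)=(\delta'\delta)\sigma$. The stage $\lambda=\kappa$ gives the required lift.
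\end{proof}

\section{Realizing a precubical set by schedules}
\label{section-small}

\subsection{Schedule}

Let $S$ be a nonempty finite set. The functions $S\to\R$ modulo constants form a vector space $\R^S/\R$ of dimension $|S|-1$. For $x\in\R^S/\R$, let $\gap(x)$ be the largest difference between consecutive values of $x$ listed in increasing order, with $\gap(0)=0$. Put
\[
\boxed{W_S=\{x\mid\gap(x)\leq 1\},\qquad \de W_S=\{x\mid\gap(x)=1\}.}
\]
The elements of $W_S$ are called \textit{schedules}. For example, $x\mapsto x(2)-x(1)$ identifies $W_{\{1,2\}}$ with $[-1,1]$, and the endpoints are the two sequential executions.

\begin{lem}\label{disk}
The pair $(W_S,\de W_S)$ is homeomorphic to $(\Di^{|S|-1},\Sp^{|S|-2})$.
\end{lem}

\begin{proof}
The function $\gap$ is continuous, because sorting the coordinates is continuous. It is positive away from $0$, and $\gap(tx)=t\gap(x)$ for $t\geq 0$. Take a Euclidean norm on $\R^S/\R$. By compactness of the unit sphere, $\gap(x)/\|x\|$ stays between two positive constants. So $x\mapsto\gap(x)\,x/\|x\|$ and $y\mapsto\|y\|\,y/\gap(y)$, extended by $0\mapsto 0$, are inverse homeomorphisms. The first takes $W_S$ onto the unit disk and $\de W_S$ onto the unit sphere.
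\end{proof}

Let $S$ and $T$ be disjoint, $x\in W_S$ and $y\in W_T$. Define $x*y$ to be the unique $z\in\R^{S\cup T}/\R$ such that $z|_S=x$, $z|_T=y$ and
\begin{equation}\label{cut}
\min_Tz-\max_Sz=1.
\end{equation}
The gaps of $x*y$ are those of $x$, those of $y$, and one more gap equal to $1$. So we obtain a map $*:W_S\times W_T\to\de W_{S\cup T}$, which is continuous and associative.

Conversely, call $S$ a \textit{cut} of $z\in W_{S\cup T}$ if (\ref{cut}) holds. In that case $z|_S$ and $z|_T$ are schedules and $z=z|_S*z|_T$. A schedule $z$ has a cut if and only if $\gap(z)=1$. The cuts of $z$ are sublevel sets of $z$, so any two of them are nested.

\subsection{The small realization functor}

Let $G_n$ be the flow whose states are the subsets of $\{1,\dots,n\}$, with
\[
\P_{A,B}G_n=W_{B\setminus A}\quad\text{for }A\subsetneq B,
\]
no other paths, and the composition $*$ just defined. A morphism $\delta:[m]\to[n]$ with image $F$ acts on states as it does in $I$, and on schedules by renaming the actions along $\iota$. It identifies $G_m$ with $G_n|_F$. This defines a cocubical flow $G$ and a map $G\to I$ which is the identity on states. Put
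\[
\boxed{\gl(K)=\widehat G(K).}
\]

\begin{thm}\label{small}
The functor $\gl$ preserves colimits, and $G\to I$ is an objectwise weak S-homotopy equivalence and an objectwise trivial fibration. For each $n\geq 0$ there is a pushout of flows
\[
\xymatrix{\glob(\Sp^{n-1})\ar[r]\ar[d]&\gl(\de\square[n+1])\ar[d]\\
\glob(\Di^n)\ar[r]&\gl(\square[n+1]).}
\]
\end{thm}

\begin{proof}
The first sentence holds because $\widehat G$ is a left adjoint and each $W_S$ is a disk.

Put $N=\{1,\dots,n+1\}$. Let $\de G_{n+1}$ be obtained from $G_{n+1}$ by replacing the path space $\P_{\varnothing,N}G_{n+1}=W_N$ with $\de W_N$. It is a subflow, since the composites in $W_N$ lie in $\de W_N$. Moreover, a path from $\varnothing$ to $N$ cannot be composed with any path. So extending a map of flows $f:\de G_{n+1}\to Z$ to $G_{n+1}$ amounts to extending the continuous map $\de W_N\to\P_{f(\varnothing),f(N)}Z$ to $W_N$. In other words, $\de G_{n+1}\subset G_{n+1}$ is a pushout of $\glob(\de W_N)\subset\glob(W_N)$. By Lemma~\ref{disk}, the latter map is isomorphic to $\glob(\Sp^{n-1})\subset\glob(\Di^n)$.

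It remains to identify $\de G_{n+1}$ with $\gl(\de\square[n+1])$. Take a compatible family of maps $G_{n+1}|_F\to Z$, indexed by the proper faces $F$. We must show that it comes from a unique map $f:\de G_{n+1}\to Z$.

Each state $A$ lies in a smallest proper face, namely $[A,A]$. So does each path from $A$ to $B$ with $(A,B)\neq(\varnothing,N)$, namely $[A,B]$. The family therefore defines $f$ on these states and path spaces. It preserves the composites from $A$ to $B$ for such pairs, since they are formed inside $[A,B]$.

Every $z\in\de W_N$ has a cut $A$, and we are forced to put
\[
f(z)=f(z|_A)*f(z|_{N\setminus A}),
\]
where the two restrictions are read as paths $\varnothing\to A\to N$. If $A\subsetneq B$ are two cuts of $z$, then $z|_B=z|_A*z|_{B\setminus A}$ and $z|_{N\setminus A}=z|_{B\setminus A}*z|_{N\setminus B}$. So both cuts give the value
\[
f(z|_A)*f(z|_{B\setminus A})*f(z|_{N\setminus B}),
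\]
and $f(z)$ is well defined. The formula is continuous on each of the finitely many closed sets $\{z\mid A\text{ is a cut of }z\}$, and these sets cover $\de W_N$. So $f$ is continuous. It preserves the composites from $\varnothing$ to $N$ by its definition.
\end{proof}

Applying $\gl$ to the skeletal filtration of $K$ shows that $\gl(K)$ is obtained from the set $K_0$ by attaching one globe $\glob(\Di^n)$ for each $(n+1)$-cube. This decomposition is finite when $K$ is finite.

\begin{cor}\label{small-cor}
There are natural transformations $\mu:\gl\to|-|_{flow}$ and $\nu:|-|_{flow}\to\gl$ such that $\nu_K\mu_K$ and $\mu_K\nu_K$ are joined to the identities by S-homotopies natural in $K$.
\end{cor}

\begin{proof}
The map $\gl(\de\square[n])\to G_n$ is a cofibration: it is $\varnothing\to\{0\}$ for $n=0$, and Theorem~\ref{small} applies for $n\geq 1$. So $G$ is a resolution by Lemma~\ref{criterion}. So is $Q$, by Proposition~\ref{Qres}. Proposition~\ref{comparison} gives maps $u:G\to Q$ and $v:Q\to G$ over $I$. Let $\mu$ and $\nu$ be the induced natural transformations, and apply the same proposition to the pairs $(vu,\id_G)$ and $(uv,\id_Q)$.
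\end{proof}

The same proof applies with $Q$ replaced by any resolution. By Lemma~\ref{criterion}, this covers every other cofibrant replacement of the cubes for which the boundary inclusions are realized by cofibrations, which is the property used in \cite{realization}.

Finally, S-homotopies are constant on states, so $\mu_K$ induces a homotopy equivalence on each path space. For $K=\de\square[n+1]$ we obtain
\[
\P_{\varnothing,N}|\de\square[n+1]|_{flow}\simeq\de W_N\cong\Sp^{n-1}.
\]
This is the sphere theorem of \cite{ccsprecub} on which the original construction rests.

\end{document}
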